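\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ham}{Ham}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Periods of the Lagrangian Calabi functional and special Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

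\begin{abstract}
Solomon extended the Calabi homomorphism to a functional $\CC$ of exact Lagrangian paths and proved that it is a homotopy invariant. We show that $\CC$ is a homology invariant, and that it depends only on the endpoints of the path in two situations where the symplectic form need not be exact. The first is that of spin Lagrangians without disk or sphere bubbles. The second is that of Floer unobstructed Lagrangians in a class of compact Calabi-Yau manifolds that includes complete intersections and polarized abelian varieties. For positive Lagrangians in compact Calabi-Yau $n$-folds, endpoint dependence holds in general if and only if $n \leq 2.$ For each $n \geq 3,$ we find an exact isotopy class of positive Lagrangians that contains a special Lagrangian, although $\CC$ is unbounded below on its universal cover. We also find exact isotopy classes containing arbitrarily many special Lagrangians.
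\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}
\subsection{The Calabi homomorphism and its periods}
On an exact symplectic manifold, the Calabi invariant of a compactly supported Hamiltonian isotopy is determined by its time-one map. On a general open manifold it is not~\cite{Ki}. This paper studies the corresponding question for the extension of the Calabi invariant to Lagrangian paths found by Solomon~\cite{So}.

Let $(X,\omega)$ be a symplectic manifold of dimension $2n.$ Unless we say otherwise, Lagrangian submanifolds are embedded, closed, connected and oriented. Let $\OO$ be the orbit of one of them under $\ham(X,\omega).$ A path $\Lambda = \{\Lambda_t\}_{t\in[0,1]}$ in $\OO$ is \emph{exact}: its velocity is $dh_t$ for some $h_t : \Lambda_t \to \R.$ Call a closed $n$-form $\beta$ \emph{admissible} if $\omega\wedge\beta = 0$ and $\beta$ has integral zero over the members of $\OO.$ Solomon's functional is
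\[
\CC(\Lambda) = \int_0^1 dt\int_{\Lambda_t} h_t\beta.
\]
By~\cite[Theorem 1.1]{So}, it is unchanged by homotopies that fix the endpoints, so it defines a function on the universal cover $\widetilde\OO.$ We call its values on loops \emph{periods}. They vanish exactly when $\CC(\Lambda)$ is determined by $\Lambda_0$ and $\Lambda_1,$ that is, when $\CC$ descends to $\OO.$

Solomon~\cite[Theorem 1.3]{So} proved descent when $\omega = d\lambda,$ $\beta = d\gamma$ and $\lambda\wedge\beta = -c\,\omega\wedge\gamma$ with $c \neq -1.$ Li~\cite{Li} gave a homological formula for $\CC$ for exact Lagrangians in Stein almost Calabi-Yau manifolds, and suggested how it might extend to compact manifolds. Both formulas require $\omega$ to be exact, so neither applies to compact $X.$

We begin with a statement that needs no additional hypothesis. Let $\PP(\Lambda_0,\Lambda_1)$ be the space of paths in $X$ from $\Lambda_0$ to $\Lambda_1.$ Parametrize $\Lambda_t$ by embeddings $f_t : L \to X.$ The map $x \mapsto (t \mapsto f_t(x))$ sends $[L]$ to a class
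\[
\tr(\Lambda) \in H_n(\PP(\Lambda_0,\Lambda_1);\R),
\]
which depends only on the homotopy class of $\Lambda.$

\begin{tm}\label{tm:hom}
For every admissible $\beta$ and all $\Lambda_0,\Lambda_1 \in \OO,$ there is a class $\Psi_\beta \in H^n(\PP(\Lambda_0,\Lambda_1);\R)$ such that
\[
\CC(\Lambda) = \langle\Psi_\beta,\tr(\Lambda)\rangle
\]
for every exact path $\Lambda$ from $\Lambda_0$ to $\Lambda_1.$
\end{tm}

Suppose $X$ is closed or geometrically bounded. Call a Lagrangian \emph{bubble-free} if for every $E$ there is a compatible, geometrically bounded $J$ for which all non-constant $J$-holomorphic spheres, and all non-constant $J$-holomorphic disks with boundary on the Lagrangian, have area greater than $E.$ Our first main theorem replaces the homotopy class in Solomon's theorem by the pair of endpoints.

\begin{tm}\label{tm:free}
If the members of $\OO$ are spin and bubble-free, then for every admissible $\beta$ the value $\CC(\Lambda)$ is determined by $\Lambda_0$ and $\Lambda_1.$
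\end{tm}

\begin{ex}\label{ex:low}
Weakly exact Lagrangians are bubble-free. So are all Lagrangians with vanishing Maslov index when $X$ is closed and $n \leq 2.$ Indeed, simple spheres and disks then have expected dimensions $2n-6$ and $n-3,$ so there are none for generic $J.$ Any non-constant sphere covers a simple one, and any non-constant disk gives rise to a simple one by~\cite{La}.
\end{ex}

\begin{ex}
Some hypothesis is needed. On $\R^2/\Z^2$ with $\beta = dy,$ translate a small circle once around the $y$ direction. Then $h_t = -x,$ and the period is minus the enclosed area.
\end{ex}

\subsection{Calabi-Yau manifolds}
Let $(X,J,\omega,\Omega)$ be a compact almost Calabi-Yau manifold, that is, a K\"ahler manifold with a holomorphic volume form. It is Calabi-Yau if $|\Omega|$ has the same constant value as for $\C^n.$ The \emph{phase} $\vartheta$ of a Lagrangian is the argument of the restriction of $\Omega.$ For $n \geq 3,$ bubbles cannot usually be avoided. We call a Lagrangian \emph{unobstructed} if its phase lifts to $\R$ and it carries a spin structure and a bounding cochain of degree one in the sense of~\cite{FOOO}. Our second main theorem is as follows.

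\begin{tm}\label{tm:unob}
Let $X$ be a compact almost Calabi-Yau manifold, and suppose the members of $\OO$ are unobstructed. Let $\beta$ be an admissible form whose Poincar\'e dual is a real linear combination of classes of unobstructed Lagrangians. Then $\CC(\Lambda)$ is determined by $\Lambda_0$ and $\Lambda_1.$
\end{tm}

\begin{ex}\label{ex:ci}
The hypothesis on $\beta$ holds for every admissible form in the following cases.
\begin{enumerate}
\item $X$ is a complete intersection of dimension $n \geq 3$ in projective space, such as the quintic threefold. By Lefschetz theory, the primitive homology is spanned by vanishing cycles. These are Lagrangian spheres, which are unobstructed because the obstructions lie in $H^2(S^n) = 0.$
\item $X$ is a complex torus and $[\omega]$ is rational. By Moser's theorem we may take $\omega$ constant. The rational primitive homology is an irreducible representation of $Sp(2n,\mathbb Q),$ so it is spanned by linear Lagrangian subtori. These bound no disks of positive area.
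\end{enumerate}
\end{ex}

\subsection{Special Lagrangians}
Take $\beta = \im\Omega,$ multiplying $\Omega$ by a unit constant to make $\beta$ admissible. A Lagrangian is \emph{positive} if $|\vartheta| < \pi/2$ and \emph{special} if $\vartheta = 0.$ Let $\OO^+$ be a class of positive Lagrangians up to exact isotopy through positive Lagrangians. Solomon showed that $\CC$ is convex along geodesics in $\widetilde\OO^+,$ and that its critical points are the special Lagrangians. He proposed it as the mirror of Donaldson's functional on Hermitian metrics. Donaldson's functional is single-valued, and it is bounded below when it has a critical point. So one would like the periods of $\CC$ to vanish on $\OO^+,$ with no assumption about holomorphic curves. We determine the dimensions in which this is true.

\begin{tm}\label{tm:pos}
\leavevmode
\begin{enumerate}
\item If $X$ is a compact almost Calabi-Yau manifold of dimension $n \leq 2,$ then $\CC$ descends to every class $\OO^+.$
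\item For every $n \geq 3,$ there exist a flat Calabi-Yau torus $X$ of dimension $n,$ a special Lagrangian $N \subset X,$ and an exact loop of positive Lagrangians based at $N$ with non-zero period. For $n = 3,$ such a loop also exists in a simply connected projective Calabi-Yau manifold.
\end{enumerate}
\end{tm}

Part (a) follows from Theorem~\ref{tm:free} and Example~\ref{ex:low}, since oriented curves and surfaces are spin. In part (b), iterating the loop or its inverse shows that $\CC$ is unbounded below on $\widetilde\OO^+$ although it has critical points. By Example~\ref{ex:ci}, the Lagrangians we construct in tori are obstructed. Thus the unobstructedness of $\OO$ cannot be omitted from Theorem~\ref{tm:unob}, even when $\OO$ contains a special Lagrangian.

The same construction has another consequence.

\begin{tm}\label{tm:many}
For every $k,$ there is a flat Calabi-Yau torus of dimension three with a class $\OO^+$ that contains $k$ distinct special Lagrangians.
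\end{tm}

Uniqueness of special Lagrangians in a Hamiltonian isotopy class was predicted by Thomas~\cite[Conjecture 5.2]{Th}, and proved by Thomas-Yau~\cite[Theorem 4.3]{TY} when the Floer obstructions vanish. Theorem~\ref{tm:many} shows that this assumption cannot be dropped.

\subsection{Lagrangian monodromy and other earlier work}
The class $\Psi_\beta$ is built from an iterated integral in the sense of Chen~\cite{Chen}. Given Theorem~\ref{tm:hom}, Theorem~\ref{tm:free} becomes a statement about the monodromy of exact loops. Hu-Lalonde-Leclercq~\cite{HLL} proved that the homological monodromy of a weakly exact Lagrangian is trivial. Porcelli~\cite{Po} extended this to free loop spaces and generalized homology, and Sugimoto~\cite{Su} treated loops of small Hofer length. The weakly exact case of Theorem~\ref{tm:free} is close to these results. For the general case we combine Floer's cap action~\cite{Fl1} with Chekanov's truncation by energy~\cite{Ch98}.

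The proof of Theorem~\ref{tm:unob} uses the torsion of Floer complexes, for which compare~\cite{Sul}. It also borrows from the theory of spectral invariants~\cite{Sc} the principle that a continuous function with few possible values is constant. The passage from monodromy to Hamiltonian isotopies between nearby Lagrangians in Theorem~\ref{tm:many} is familiar from Chekanov's work on tori~\cite{Ch96}.

We do not know whether the hypothesis on $\beta$ in Theorem~\ref{tm:unob} can be removed, or whether unobstructed special Lagrangians always minimize $\CC$ on $\OO^+.$ Theorem~\ref{tm:unob} is the only one of our theorems that depends on virtual fundamental chains.

Section~\ref{sec:b} states the results we quote. Section~\ref{sec:p} proves Theorems~\ref{tm:hom}, \ref{tm:free} and~\ref{tm:unob}. Section~\ref{sec:s} proves Theorems~\ref{tm:pos}(b) and~\ref{tm:many}.

\section{Background}\label{sec:b}
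\subsection{Conventions}
The Hamiltonian vector field of $H$ satisfies $i_{\xi_H}\omega = dH.$ A \emph{lifting} of an exact path is a smooth family of oriented parametrizations $f_t : L \to \Lambda_t.$ Its velocity $v_t$ satisfies $i_{v_t}\omega = d(h_t\circ f_t),$ where $i_{v_t}$ denotes contraction followed by pull-back to $L.$ Every lifting has the form $\phi_t\circ f_0$ for a compactly supported Hamiltonian isotopy $\phi_t$~\cite[Section 2]{So}.

The functional $\CC$ is additive under concatenation, and a closed manifold has finitely many spin structures. So, in proving that a period vanishes, we may iterate the loop and assume that $\phi_1$ preserves a given spin structure on $\Lambda_0.$

We write $\K$ for the Novikov field of series $\sum c_jT^{e_j}$ with $c_j,e_j \in \R$ and $e_j \to \infty.$ Its valuation is $\val$ and its valuation ring is $\K_0.$ \emph{Reduction} means reduction modulo the maximal ideal, and is denoted by a bar.

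\subsection{Floer homology}\label{ssec:floer}
Let $\Lambda_0$ be a spin Lagrangian. We use finite energy solutions of
\begin{equation}\label{eq:floer}
\partial_su + J_{s,t}\left(\partial_tu - \xi_{K_{s,t}}\right) = 0, \qquad u : \R\times([0,1],\{0,1\}) \to (X,\Lambda_0).
\end{equation}
The following facts are standard. See~\cite{Fl1,Fl2}, and~\cite{Se} for orientations.

Suppose that the limiting Hamiltonian chords are non-degenerate, $J_{s,t}$ is generic, and no bubbling occurs in the energy range considered. Then signed counts of rigid solutions define the Floer differential, continuation maps and the homotopies between them.

Let $e$ evaluate a path at finitely many times, and let $Z$ be a generic locally finite cycle in the target of $e.$ Counting strips with $e(u(0,\cdot)) \in Z$ defines a chain map, the \emph{cap action} of $Z.$ Homologous cycles give homotopic maps. Counting pairs $(s,u)$ with $e(u(s,\cdot)) \in Z$ shows that the cap action commutes with continuation up to homotopy.

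The Floer homology of the zero section of $T^*\Lambda_0$ is $H^*(\Lambda_0).$ In this case, if $e$ evaluates at $t = 0,$ the cap action is, up to sign, cup product with the Poincar\'e dual of $Z.$

\subsection{The Fukaya category}
Let $X$ be compact and almost Calabi-Yau. A \emph{brane} is a Lagrangian with a real-valued phase, a spin structure and a bounding cochain of degree one. A finite set of branes whose supports are pairwise transverse or equal forms a unital $A_\infty$ category over $\K_0.$ The phases give its morphism complexes $CF$ a $\Z$-grading. We use the following properties of the construction in~\cite{FOOO} and~\cite[Sections 3, 14, 15]{Fu}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Up to homotopy equivalence over $\K_0,$ the category is independent of the auxiliary choices. In particular, it is not affected by adding further branes.
\item\label{F2} For transverse supports, $CF$ is freely generated by the intersection points, with parity given by the intersection sign. For pairwise transverse supports, each exponent in a matrix entry of the differential or product is the area of a strip or triangle with the given corners, modulo the group generated by the areas of disks and the exponents of the bounding cochains.
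\item\label{F3} For equal supports and spin structures, $CF$ is the completed de Rham complex, shifted if the phases differ. After reduction, the differential is $\pm d$ and the function $1$ acts as a unit.
\item\label{F4} Transport by a Hamiltonian isotopy takes a brane $\bL$ to a brane $\phi_*\bL,$ functorially up to isomorphism over $\K_0.$ If $c$ exceeds the Hofer length of the isotopy, there are degree zero cocycles in $CF(\bL,\phi_*\bL)$ and $CF(\phi_*\bL,\bL)$ whose products are cohomologous over $\K_0$ to $T^c$ times the units~\cite[Theorem 15.5]{Fu}.
\end{enumerate}
When a bounding cochain is carried along in \ref{F1} or \ref{F4}, its exponents stay in the group generated by the original exponents and the areas of disks.

\subsection{Deformation and gluing of special Lagrangians}
The first result is McLean's theorem~\cite{Mc} with parameters. See~\cite[Section 2]{Jo}.

\begin{tm}\label{tm:mclean}
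Let $N$ be special Lagrangian for $(J,\omega,\Omega).$ Let $(J',\omega,\Omega')$ be an almost Calabi-Yau structure near $N,$ sufficiently $C^\infty$ close to the given one, with $\int_N\im\Omega' = 0.$ Then each sufficiently small class $a \in H^1(N;\R)$ contains a form whose graph in a Weinstein neighborhood is special Lagrangian for $\Omega'.$ The form tends smoothly to zero as $(\Omega',a) \to (\Omega,0).$
\end{tm}

The second is a case of Joyce's theorem on multiple connected sums~\cite[Theorem 9.7]{Jo}.

\begin{tm}\label{tm:joyce}
Let $A$ and $B$ be special Lagrangians in a Calabi-Yau threefold. Suppose their intersection is transverse and non-empty, with equally many points of each sign. Then for small $t > 0$ there are connected embedded special Lagrangians $N^t,$ obtained by gluing a Lawlor neck into $A\cup B$ at every intersection point, which converge to $A+B$ as currents when $t \to 0.$
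\end{tm}

Indeed, in dimension three each transverse intersection admits a Lawlor neck, whose direction is determined by the intersection sign. So Joyce's balancing condition holds with all weights equal. Since the $N^t$ are calibrated, the monotonicity formula and Allard's theorem show that they converge in the Hausdorff sense, and smoothly with multiplicity one away from $A\cap B.$

\section{Proofs of the main theorems}\label{sec:p}
\subsection{The general case}
\begin{proof}[Proof of Theorem~\ref{tm:hom}]
Since $\Lambda_1$ is connected and $\beta$ is admissible, we can write $\beta|_{\Lambda_1} = d\mu.$ Let $S$ be a manifold with corners, and let $\sigma : S\times[0,1] \to X$ be a smooth family of paths from $\Lambda_0$ to $\Lambda_1.$ Define families of forms on $S$ by
\[
\sigma^*\omega = \omega_t + dt\wedge a_t, \qquad \sigma^*\beta = \beta_t + dt\wedge b_t, \qquad A_t = \int_0^t a_s\,ds.
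\]
The assumptions on $\omega$ and $\beta$ give
\[
\dot\omega_t = da_t, \qquad \dot\beta_t = db_t, \qquad a_t\wedge\beta_t + \omega_t\wedge b_t = 0, \qquad \omega_0 = \omega_1 = 0.
\]
Hence $dA_t = \omega_t,$ and
\[
d(A_t\wedge b_t) = -\frac{d}{dt}(A_t\wedge\beta_t), \qquad d(A_1\wedge\sigma_1^*\mu) = -A_1\wedge\beta_1.
\]
It follows that the $n$-form
\[
\Psi_\sigma = \int_0^1 (A_t\wedge b_t)\,dt - A_1\wedge\sigma_1^*\mu
\]
is closed. It is natural with respect to maps of $S.$ So, integrating it over simplices defines a cocycle on the smooth singular chains of $\PP(\Lambda_0,\Lambda_1).$ By smooth approximation, these chains compute singular homology. Let $\Psi_\beta$ be the resulting class.

Now take $S = L$ and let $\sigma$ be a lifting $f$ of $\Lambda.$ Then $A_t = dg_t$ with $g_t = \int_0^t h_s\circ f_s\,ds.$ Integrating by parts on $L$ and then in $t,$ we obtain
\[
\int_L\Psi_f = -\int_0^1\!dt\int_L g_t\dot\beta_t + \int_L g_1\beta_1 = \int_0^1\!dt\int_L\dot g_t\beta_t = \CC(\Lambda). \qedhere
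\]
\end{proof}

\begin{rem}
The argument also covers the compactly supported paths of non-compact Lagrangians considered in~\cite{So}. There $\mu$ always exists. Two paths with the same endpoints have liftings that agree outside a compact set, and the difference of the values of $\CC$ is the value of $\Psi_\beta$ on the compact cycle formed by the difference of the liftings.
\end{rem}

The next lemma allows us to modify $\beta.$ It is a variant of the calculation behind~\cite[Theorem 1.3]{So}.

\begin{lm}\label{lm:mod}
Let $\mu$ and $\nu$ be forms on $X$ of degrees $n-1$ and $n.$ If an exact loop has a lifting with $i_{v_t}(\omega\wedge\mu - d\nu) = 0,$ then $\int_0^1dt\int_{\Lambda_t}h_t\,d\mu = 0.$
\end{lm}
\begin{proof}
Integrate over $t$ the identity
\[
\frac{d}{dt}\int_{\Lambda_t}\nu = \int_L i_{v_t}(\omega\wedge\mu) = \int_{\Lambda_t}dh_t\wedge\mu = -\int_{\Lambda_t}h_t\,d\mu. \qedhere
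\]
\end{proof}

\subsection{The bubble-free case}
\begin{lm}\label{lm:alg}
Let $E > 4c > 0$ and $R = \K_0/T^E\K_0.$ Let $C^0,C^1,$ be finite free $\Z/2$-graded complexes over $R$ such that $C^0 = \bar C^0\otimes R$ as a complex and $\dim H(\bar C^0) = \dim H(\bar C^1).$ Suppose that chain maps
\[
G : C^0 \to C^1, \qquad Q : C^1 \to C^1, \qquad F : C^1 \to C^0,
\]
satisfy $FG \simeq T^{2c}\id$ and $FQG \simeq 0.$ Then $\bar Q$ acts by zero on $H(\bar C^1).$
\end{lm}
\begin{proof}
Cancelling invertible entries of the differentials, replace both complexes by homotopy equivalent ones whose reduced differentials vanish. They now have the same rank, and the differential of $C^0$ is zero. Lift the matrices of $F,G,Q,$ to $\K_0.$ Then $FG = T^{2c}U$ and $FQG = T^EV,$ where $U,V,$ are matrices over $\K_0$ and $\bar U = \id.$ Therefore
\[
Q = T^EF^{-1}VG^{-1} = T^{E-4c}\,GU^{-1}VU^{-1}F,
\]
which reduces to zero.
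\end{proof}

Let $\phi_t$ be a Hamiltonian isotopy, generated by a compactly supported $H_t,$ with $\phi_1(\Lambda_0) = \Lambda_0.$ Write $\PP = \PP(\Lambda_0,\Lambda_0).$ Define $\iota_0,\iota_1 : \Lambda_0 \to \PP$ by $\iota_0(x)(t) = x$ and $\iota_1(x)(t) = \phi_t(x).$

\begin{pr}\label{pr:rigid}
If $\Lambda_0$ is bubble-free and $\phi_1$ preserves its orientation and a spin structure, then $\iota_0^* = \iota_1^*$ on $H^*(\PP;\R).$
\end{pr}
\begin{proof}
Evaluation at $t = 0$ is a left inverse to both maps. So it suffices to take a homogeneous class $\Psi$ with $\iota_0^*\Psi = 0$ and prove that $\iota_1^*\Psi = 0.$

Set $c = \max|H| + 1$ and $E = 4c+1.$ Choose $J$ with no non-constant spheres or disks of area at most $E+1.$ Take a Morse function $f$ on $\Lambda_0.$ Extend it to a compactly supported function on $X$ that is constant on the fibers of a Weinstein neighborhood. Put
\[
K^0 = \epsilon f, \qquad K^1_t = H_t + \epsilon f\circ\phi_t^{-1}.
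\]
The flow of $K^1$ is $\phi_t$ composed with the flow of $K^0.$ So, for small $\epsilon > 0,$ the chords of $K^i$ are the paths $\iota_i(x)$ with $x$ a critical point of $f|_{\Lambda_0},$ and they are non-degenerate. Below, $\epsilon$ is sufficiently small, and $J_{s,t}$ is a sufficiently small generic perturbation of $J$ on a compact set.

\emph{Step 1: weights.} We consider equation~\eqref{eq:floer} for
\[
K_s = (1-\chi(s))K^0 + \chi(s)K^1.
\]
For Floer strips, $\chi$ is constant, equal to $0$ or $1,$ and we put $m = 0.$ For continuation in either direction, $\chi$ is monotone and $m = 1.$ For the usual homotopy from the composite continuation $K^0 \to K^1 \to K^0$ to the identity, we put $m = 2.$ In all cases $\chi$ has total variation at most $m$ and uniformly bounded derivatives.

For a chord $y,$ let $\kappa(y) = 0$ if $y$ belongs to $K^0,$ and let $\kappa(y) = \int_0^1H_t(y(t))dt$ if it belongs to $K^1.$ The \emph{weight} of a solution with limits $y_\pm$ is
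\[
w(u) = \int u^*\omega + \kappa(y_+) - \kappa(y_-).
\]
It is a homotopy invariant and is additive under gluing. The energy identity
\[
\int|\partial_su|^2 = \int u^*\omega + \int_0^1\left(K_{+\infty}(y_+) - K_{-\infty}(y_-)\right)dt - \int(\partial_sK)(u)
\]
shows that energy and weight differ by at most $m\max|H| + O(\epsilon).$ We count $u$ with the factor $T^{w(u)+mc},$ modulo $T^E.$ The exponent is non-negative if $m \geq 1.$ For all $m,$ only solutions of energy at most $E+1$ contribute. By the choice of $J$ and Gromov compactness, these solutions do not bubble. They lie in a fixed compact set and satisfy a gradient bound independent of $\epsilon.$

\emph{Step 2: a cycle representing $\Psi$.} Let
\[
\PP_k \subset \Lambda_0\times X^{k-1}\times\Lambda_0
\]
be the open set on which consecutive points are closer than a fixed small fraction of the injectivity radius. Geodesic interpolation gives a map $j : \PP_k \to \PP.$ Let $e$ evaluate a path at the times $0,1/k,\ldots,1.$ Choose $k$ so large that $e$ takes the paths $\iota_i(x),$ and the slices $u(s,\cdot)$ of the solutions above, into a compact subset of $\PP_k,$ and that $j\circ e\circ\iota_i \simeq \iota_i.$

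Let $V_i$ be a tubular neighborhood of $e(\iota_i(\Lambda_0))$ whose projection $\pi$ is the first coordinate. On $V_i$ we have $j^*\Psi = \pi^*\iota_i^*\Psi.$ Since $\iota_0^*\Psi = 0,$ after shrinking $V_0$ we can represent the Poincar\'e dual of $j^*\Psi$ by a locally finite cycle $Z$ disjoint from the closure of $V_0.$

\emph{Step 3: strips of low energy.} For a Floer strip of $K^0,$ put $\tilde u = u.$ For one of $K^1,$ put $\tilde u(s,t) = \phi_t^{-1}(u(s,t)).$ In both cases $\tilde u$ is a Floer strip of $\epsilon f,$ for an almost complex structure close to $J$ or $\phi_t^*J$ respectively, and $w(u) = \int\tilde u^*\omega.$ Call $u$ \emph{thin} if all slices of $\tilde u$ have length less than $\delta.$ Fix $\delta$ so small that for a thin strip of $K^i,$ the map $\tilde u$ stays in the Weinstein neighborhood and $e(u(s,\cdot))$ stays in a compact subset of $V_i.$ Thin strips have weight zero by Stokes' theorem.

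For small $\epsilon,$ every strip of $K^0$ with energy at most $E+1$ is thin. Otherwise, translate in $s$ and let $\epsilon$ and the perturbation of $J$ tend to zero. The limit is a non-constant $J$-holomorphic strip. Removal of singularities gives a disk of area at most $E+1,$ a contradiction.

There is also $\hbar > 0$ such that every $\phi_t^*J$-holomorphic strip of energy at most $\hbar$ is constant. Indeed, the mean value inequality confines such a strip to the Weinstein neighborhood, where Stokes' theorem applies. The same limiting argument then shows that strips of $K^1$ with energy at most $\hbar$ are thin. The remaining strips have weight at least $\hbar/2.$

\emph{Step 4: conclusion.} The counts define complexes $C^i$ over $R = \K_0/T^E\K_0,$ continuation maps $G : C^0 \to C^1$ and $F : C^1 \to C^0,$ and cap actions $Q^i$ of a generic small perturbation of $Z.$ They satisfy
\[
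FG \simeq T^{2c}\id, \qquad Q^1G \simeq \pm GQ^0.
\]
By Steps 2 and 3, we have $C^0 = \bar C^0\otimes R$ and $Q^0 = 0.$

The reduced complexes count exactly the thin strips. In $T^*\Lambda_0,$ all strips of $\epsilon f$ have energy $O(\epsilon)$ and are thin. Thus $u \mapsto \tilde u$ identifies $\bar C^i$ with a Floer complex of the zero section. The signs agree because $\phi_1$ preserves the spin structure. So, both reduced complexes have homology $H^*(\Lambda_0;\R).$ Within $V_1,$ the cycle $Z$ is homologous to the preimage under $\pi$ of a cycle dual to $\iota_1^*\Psi.$ Hence $\bar Q^1$ acts, up to sign, as cup product with $\iota_1^*\Psi.$ Lemma~\ref{lm:alg} now gives $\iota_1^*\Psi = 0.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:free}]
By Proposition~\ref{pr:rigid}, some iterate of any loop in $\OO$ has the same class $\tr$ as the constant loop. Its period vanishes by Theorem~\ref{tm:hom}.
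\end{proof}

\subsection{The unobstructed case}
Let $C$ be a finite free $\Z$-graded complex over $\K_0.$ Its graded determinant $\det C$ is free of rank one, and $\det C\otimes\K$ is canonically isomorphic, up to sign, to $\det H(C\otimes\K).$ For an isomorphism $g : H(C\otimes\K) \to H(C'\otimes\K)$ of degree zero, let $\tau(g) \in \R$ be the valuation of $\det g$ with respect to generators of $\det C$ and $\det C'.$ Then $\tau$ is additive under composition, and for $z \in \K^\times$ we have
\begin{equation}\label{eq:scale}
\tau(zg) = \tau(g) + \chi(C)\val(z),
\end{equation}
where $\chi(C)$ is the Euler characteristic.

\begin{lm}\label{lm:tor}
Let $g : C \to C'$ and $g' : C' \to C$ be chain maps over $\K_0$ whose compositions induce multiplication by $T^c$ on $H(C)$ and $H(C').$ Then $|\tau(g)| \leq 2c(\rk C + \rk C').$ In particular, $\tau$ vanishes on homotopy equivalences over $\K_0.$
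\end{lm}
\begin{proof}
By the Smith normal form, the cone of $g$ is a sum of two-term complexes $\K_0 \to \K_0$ with differentials $T^{e_l},$ and $\tau(g) = \sum\pm e_l.$ The kernel and cokernel of $H(g)$ are annihilated by $T^c.$ So the homology of the cone is annihilated by $T^{2c},$ and $0 \leq e_l \leq 2c.$
\end{proof}

Let $\Lambda_t = \phi_t(\Lambda_0)$ be a loop of unobstructed Lagrangians generated by $H_t.$ Define $\Phi : [0,1]\times\Lambda_0 \to X$ by $\Phi(t,y) = \phi_t(y),$ and put $\theta = (H_t\circ\phi_t)\,dt.$ Then $\Phi^*\omega = -d\theta.$ The following proposition is Theorem~\ref{tm:unob} with $\beta$ replaced by a current.

\begin{pr}\label{pr:cur}
Let $K_1,\ldots,K_l,$ be unobstructed Lagrangians transverse to $\Lambda_0$ and to $\Phi,$ and let $Z_j$ be the oriented $1$-manifold $\Phi^{-1}(K_j).$ If $\lambda_j \in \R$ satisfy $\sum\lambda_j[K_j]\cdot[\Lambda_0] = 0,$ then
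\[
\sum_j\lambda_j\int_{Z_j}\theta = 0.
\]
\end{pr}
\begin{proof}
Choose branes $\bL$ on $\Lambda_0$ and $\bK_j$ on $K_j.$ We may assume that $\phi_1$ preserves the spin structure of $\bL.$ The sum in question is continuous under small Hamiltonian perturbations of the loop and the $K_j.$ So we may also assume the following generic conditions. The $K_j$ are pairwise transverse. The path $\Lambda_t$ has only finitely many tangencies with the $K_j,$ all of birth-death type. For almost every $t,$ it is transverse to $\Lambda_0.$

Let $I$ consist of $0,$ $1,$ and the times at which $\Lambda_t$ is transverse to $\Lambda_0$ and to all $K_j.$ Then $I$ has full measure, and $\#(\Lambda_t\cap K_j)$ is bounded on $I.$ Put $\bL_t = (\phi_t)_*\bL.$

\emph{Step 1: a function on $I$.} By \ref{F3}, the leading coefficient of a non-zero cocycle in $CF^0(\bL,\bL)$ is a non-zero constant. Thus evaluation at a point is injective on such cocycles, and $HF^0(\bL,\bL)\otimes\K = \K.$ By \ref{F4}, for $t \in I$ there is an isomorphism $S_t \in HF^0(\bL,\bL_t)\otimes\K,$ and it spans this vector space. Multiplication by $S_t$ gives isomorphisms
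\[
g_{j,t} : HF(\bK_j,\bL)\otimes\K \longrightarrow HF(\bK_j,\bL_t)\otimes\K.
\]
Set $r(t) = \sum\lambda_j\tau(g_{j,t}).$ By~\eqref{eq:scale} and the assumption on the $\lambda_j,$ this is independent of the choice of $S_t.$ By \ref{F1} and Lemma~\ref{lm:tor}, it is independent of the auxiliary choices.

Clearly $r(0) = 0.$ Also $r(1) = 0.$ Indeed, $\bL$ and $\bL_1$ have the same support and spin structure. They have non-zero morphisms of degree zero in both directions, so by \ref{F3} their phases agree. Scale $S_1$ to have valuation zero. Its reduction is a non-zero constant, so multiplication by $S_1$ is an isomorphism of complexes over $\K_0.$

\emph{Step 2: $r$ is Lipschitz.} Let $t,t' \in I$ with $\Lambda_t$ transverse to $\Lambda_{t'}.$ Apply \ref{F4} to the isotopy between them, with $c$ a fixed multiple of $|t-t'|.$ The product of $S_t$ with the resulting morphism is a non-zero multiple of $S_{t'}.$ The ranks of the complexes $CF(\bK_j,\bL_t)$ are bounded. So Lemma~\ref{lm:tor} bounds $|r(t)-r(t')|$ by a fixed multiple of $|t-t'|.$ If $\Lambda_t$ and $\Lambda_{t'}$ are not transverse, compare both with an arbitrarily small generic Hamiltonian perturbation of $\Lambda_t.$

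\emph{Step 3: $r$ modulo a countable group.} Let $Y$ be the union of $\Lambda_0,$ the $K_j,$ and finitely many arcs chosen so that $H_1(X,Y;\Z) = 0.$ Let $\Gamma \subset \R$ be the countable group generated by $\omega(H_2(X,Y;\Z))$ and the exponents of the bounding cochains of $\bL$ and the $\bK_j.$ It contains the areas of disks on every $\Lambda_t,$ and hence the exponents of the bounding cochain of $\bL_t.$

A path $\sigma$ in $X$ with endpoints on $Y$ bounds a $2$-chain modulo $Y.$ The area of this chain is a well-defined element $A(\sigma) \in \R/\Gamma.$ For $z \in \Phi^{-1}(Y),$ choose a path $\varsigma$ from $\{0\}\times\Lambda_0$ to $z$ and set
\[
a(z) = A(\Phi\circ\varsigma) + \int_\varsigma\theta \ \in \R/\Gamma.
\]
This is independent of $\varsigma,$ because $\Phi^*\omega = -d\theta$ and $[0,1]\times\Lambda_0$ retracts onto $\{0\}\times\Lambda_0.$ For $x \in \Lambda_t\cap Y,$ let $a_t(x) \in \R$ represent $a(t,\phi_t^{-1}(x)).$

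Fix $t \in I\cap(0,1).$ Consider the differentials of $CF(\bL,\bL_t)$ and $CF(\bK_j,\bL_t),$ and the product
\[
CF(\bK_j,\bL)\otimes CF(\bL,\bL_t) \longrightarrow CF(\bK_j,\bL_t).
\]
Each polygon involved has one side on $\Lambda_t,$ joining an input $x$ to the output $x',$ and its other sides on $Y.$ Since $\theta$ vanishes on $\{t\}\times\Lambda_0,$ the area of the polygon is congruent to $\varepsilon(a_t(x') - a_t(x))$ modulo $\Gamma.$ Here $\varepsilon$ is a sign fixed by conventions.

Replace each generator $x \in \Lambda_t\cap Y$ by $T^{\varepsilon a_t(x)}x.$ By \ref{F2}, the operations above now have entries in the subfield of series with exponents in $\Gamma.$ So does the differential of $CF(\bK_j,\bL).$ We may therefore choose $S_t$ over this subfield. In the rescaled bases, $\det g_{j,t}$ then has valuation in $\Gamma.$ Returning to the original bases gives
\[
\tau(g_{j,t}) \equiv \varepsilon\sum_{x\in K_j\cap\Lambda_t}(-1)^{\deg x}a_t(x) \pmod\Gamma.
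\]
Let $Z_j^t$ be the part of $Z_j$ over $[0,t].$ Since $\Phi(Z_j) \subset Y,$ the change in $a$ along any path in $Z_j$ is the integral of $\theta.$ Moreover, $a$ vanishes at time zero. Summing over the components of $Z_j^t,$ we find
\[
\tau(g_{j,t}) \equiv \varepsilon'\int_{Z_j^t}\theta \pmod\Gamma,
\]
with a sign $\varepsilon'$ independent of $j$ and $t.$

\emph{Step 4: conclusion.} The function
\[
t \longmapsto r(t) - \varepsilon'\sum_j\lambda_j\int_{Z_j^t}\theta
\]
is Lipschitz on $I,$ by Step 2 and the bound on $\#(\Lambda_t\cap K_j).$ By Step 3, it takes countably many values there. Its Lipschitz extension to $[0,1]$ maps the null set $[0,1]\setminus I$ to a null set. So its image is an interval of measure zero, and it is constant. Comparing its values at $0$ and $1$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:unob}]
Let $\beta$ be Poincar\'e dual to $\sum\lambda_j[K_j]$ with $K_j$ unobstructed. Admissibility gives $\sum\lambda_j[K_j]\cdot[\Lambda_0] = 0.$ Choose a family $\psi_p \in \ham(X,\omega),$ with $p$ in a Euclidean ball $D,$ such that $p \mapsto \psi_p(x)$ is a submersion for every $x.$ Let $\varrho$ be a compactly supported top degree form on $D$ with integral one. Let $\beta_j$ be the push-forward of $\varrho$ along the submersion
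\[
K_j\times D \to X, \qquad (x,p) \mapsto \psi_p(x).
\]
With suitable orientations, $\beta_j$ is the smooth form representing the average of the currents of integration over $\psi_p(K_j).$ Thus it is closed and dual to $K_j,$ and $\omega\wedge\beta_j = 0.$ By Fubini's theorem,
\[
\int_0^1dt\int_{\Lambda_t}H_t\beta_j = \int_{[0,1]\times\Lambda_0}\theta\wedge\Phi^*\beta_j = \pm\int_D\left(\int_{\Phi^{-1}(\psi_p(K_j))}\theta\right)\varrho,
\]
with a sign independent of $j.$ By Sard's theorem, Proposition~\ref{pr:cur} applies to the $\psi_p(K_j)$ for almost every $p.$ So the period of the loop with respect to $\beta' = \sum\lambda_j\beta_j$ is zero.

Write $\beta - \beta' = d\mu.$ Then $\omega\wedge\mu$ is closed. By the hard Lefschetz theorem, we can add a closed form to $\mu$ so that $\omega\wedge\mu$ becomes exact. By Lemma~\ref{lm:mod}, the forms $\beta$ and $\beta'$ give the same period.
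\end{proof}

\section{Special Lagrangians}\label{sec:s}
The examples are close to the union of two special Lagrangians that meet along a circle. The two parts are joined by small necks near the circle, and the loop carries the necks once around it.

\subsection{Twisting along a circle}\label{ssec:twist}
Let $A$ and $B$ be special Lagrangians in a Calabi-Yau threefold that intersect in a single embedded circle $\gamma$ of length $\ell.$ Assume that $TA|_\gamma$ has an oriented orthonormal frame $e_1 = \dot\gamma,e_2,e_3,$ with
\begin{equation}\label{eq:frame}
TB|_\gamma = \langle e_1,Je_2,Je_3\rangle.
\end{equation}

\begin{lm}
Near $\gamma$ there are smooth coordinates $\zeta_j = a_j + ib_j,$ with $a_1 \in \R/\ell\Z,$ in which
\[
\omega = \sum da_j\wedge db_j, \quad A = \{b_1 = b_2 = b_3 = 0\}, \quad B = \{b_1 = a_2 = a_3 = 0\},
\]
and $\Omega = d\zeta_1\wedge d\zeta_2\wedge d\zeta_3$ at the points of $\gamma.$
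\end{lm}
\begin{proof}
Choose coordinates $a_j$ on $A$ with $\partial_{a_j} = e_j$ along $\gamma = \{a_2 = a_3 = 0\}.$ Extend them using a Weinstein neighborhood whose fibers are tangent to $JTA.$ Then $\partial_{b_j} = Je_j$ along $\gamma.$ Since $A$ is special, this gives all the assertions except the one about $B.$

By~\eqref{eq:frame}, $B$ is tangent along $\gamma$ to $B^0 = \{b_1 = a_2 = a_3 = 0\}.$ So near $\gamma$ it is the graph over $B^0$ of a closed form that vanishes to second order on $\gamma.$ Equivalently, it is the image of $B^0$ under the time-one flow of a Hamiltonian $S(a_1,b_2,b_3)$ that vanishes to third order where $b_2 = b_3 = 0.$ This flow fixes $A$ pointwise, and its derivative along $\gamma$ is the identity. Compose the chart with it.
\end{proof}

Fix a neighborhood $W$ of $A\cup B.$ Put
\[
r^2 = b_1^2 + |\zeta_2|^2 + |\zeta_3|^2, \qquad U_k = \{r < k\rho\}, \qquad \lambda = \sum b_j\,da_j.
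\]
Choose $\rho$ so small that the closure of $U_8$ lies in the chart and in $W,$ and that translations in $a_1$ change the phase of any Lagrangian plane over $U_8$ by less than $\pi/8.$ This is possible by the last assertion of the lemma.

Call a Lagrangian $N$ \emph{$\eta$-close} if its phase satisfies $|\vartheta| < \pi/8$ and $N\setminus U_2$ is covered by two pieces $N_A,N_B \subset N$ of the following kind. They are the images of embeddings of $A\setminus U_1$ and $B\setminus U_1$ at $C^1$ distance less than $\eta$ from the inclusions. Let $F_A(N)$ be the integral of $\lambda$ over the image in $N_A$ of an $a_1$-circle in $A\cap\{r = 3\rho\}.$ Define $F_B(N)$ in the same way.

\begin{pr}\label{pr:twist}
If $\eta$ is sufficiently small, every $\eta$-close Lagrangian $N$ is the base point of an exact loop $\Lambda$ in $W$ along which $|\vartheta| < \pi/4.$ For every closed $3$-form $\beta$ on $W$ with $\omega\wedge\beta = 0$ and $\int_N\beta = 0,$ this loop satisfies
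\[
\CC(\Lambda) = \left(F_A(N) - F_B(N)\right)\int_A\beta.
\]
\end{pr}
\begin{proof}
The loop has two stages. Let $\chi(r)$ equal $1$ for $r \leq 4\rho$ and $0$ for $r \geq 5\rho,$ and let $\phi_t$ be the flow of $H = \ell\chi(r)b_1.$ This flow preserves $r.$ On $U_4,$ and also on $\{b_1 = 0\},$ we have $\xi_H = \ell\chi(r)\partial_{a_1}.$ Hence $\phi_t$ preserves $A$ and $B,$ and $\phi_1$ is the identity on $U_4$ and outside $U_5.$ The first stage is $\phi_t(N)$ for $t \in [0,1].$

Let $A' = A\cap\{3\rho \leq r \leq 6\rho\},$ the product of a $2$-torus and an interval. Over $A',$ the Lagrangians $N_A$ and $\phi_1(N_A)$ are the graphs of closed forms $\alpha$ and $\alpha',$ obtained by pulling back $\lambda.$ These forms agree near $\partial A'$ and tend to zero in $C^1$ with $\eta.$ So
\[
\alpha - \alpha' = dg,
\]
where $g$ vanishes near the inner boundary and is constant near the outer boundary.

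To find the constant, note that $d\lambda = -\omega.$ Therefore
\[
\phi_1^*\lambda - \lambda = dS, \qquad S = \int_0^1(\lambda(\xi_H) - H)\circ\phi_t\,dt.
\]
The function $S$ vanishes on $U_4$ and outside $U_5.$ Let $\sigma$ be a path in $A'$ from the inner to the outer boundary, and let $\tilde\sigma$ be its lift to $N_A.$ Then $\lambda$ has the same integral over $\tilde\sigma$ and $\phi_1\circ\tilde\sigma.$ For small $\eta,$ the projection of $\phi_1\circ\tilde\sigma$ to $A'$ is homotopic with fixed endpoints to $\phi_1\circ\sigma.$ This path differs from $\sigma$ by one negative turn in $a_1.$ Thus
\[
\int_\sigma\alpha = \int_\sigma\alpha' - F_A(N),
\]
and $g = -F_A(N)$ near the outer boundary.

In the second stage, move $\phi_1(N_A)$ back to $N_A$ through the graphs of $\alpha' + t\,dg.$ The velocity is $-dg.$ Treat $N_B$ in the same way, using the symplectomorphism $(\zeta_1,\zeta_2,\zeta_3) \mapsto (\zeta_1,i\zeta_2,i\zeta_3).$ This map preserves $H,$ exchanges $A$ and $B,$ and changes $\lambda$ by an exact form. The two moving pieces stay disjoint from each other and from the rest of $N.$ So the second stage is an exact path of embedded Lagrangians. Its Hamiltonian function vanishes in $U_2,$ and equals $F_A(N)$ on $N_A\setminus U_7$ and $F_B(N)$ on $N_B\setminus U_7.$

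The concatenation of the two stages is an exact loop that is stationary outside $U_7.$ The part of $N$ in $U_2$ is only translated in $a_1,$ so its phase stays less than $\pi/4$ in absolute value. The remainder stays $C^1$ close to $A\cup B,$ so its phase is small when $\eta$ is.

It remains to compute the period. Since $U_8$ is homotopy equivalent to a circle, we can write $\beta = d\mu$ and $\omega\wedge\mu = d\nu$ there. Cut off $\mu$ and $\nu$ outside $U_7$ so that they have compact support in $U_8.$ The closed form $\beta' = \beta - d\mu$ vanishes on $U_7.$ Lemma~\ref{lm:mod} applies, because the loop is stationary outside $U_7.$ Together with Stokes' theorem, it gives
\begin{align*}
\CC(\Lambda) &= F_A(N)\int_{N_A}\beta' + F_B(N)\int_{N_B}\beta'\\
&= F_A(N)\int_A\beta + F_B(N)\int_B\beta.
\end{align*}
Likewise, $\int_A\beta + \int_B\beta = \int_N\beta' = 0.$
\end{proof}

\subsection{A configuration in the six-torus}
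Let $X_0 = \C^3/\Z[i]^3,$ with coordinates $z_j = x_j + iy_j$ and the standard forms $\omega$ and $\Omega = dz_1\wedge dz_2\wedge dz_3.$ On the product of the first two factors, introduce a second complex structure $I$ with coordinates
\[
w_1 = p_1 + iq_1 = x_1 + ix_2, \qquad w_2 = p_2 + iq_2 = y_2 + iy_1.
\]
This identifies the product with $E\times E,$ where $E = \C/\Z[i].$ We have
\begin{align*}
dx_1\wedge dy_1 + dx_2\wedge dy_2 &= \im(dw_1\wedge dw_2),\\
dz_1\wedge dz_2 &= dp_1\wedge dq_1 + dp_2\wedge dq_2 + i\re(dw_1\wedge dw_2).
\end{align*}
So $I$-holomorphic curves are special Lagrangian.

Let $\wp$ be the Weierstrass function of $E.$ The function $\varphi = \wp'/(\wp - \wp(i/2))$ has degree two, with simple poles at $0$ and $i/2.$ It is real on the two circles $\im w = 0$ and $\im w = 1/2,$ and each of them contains one pole. Hence it maps each circle onto $\R P^1,$ and by counting preimages it does so diffeomorphically.

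Choose a real $c \neq 0$ such that $\varphi$ and $\varphi + c$ have no common critical value, and put
\[
\Sigma = \{\varphi(w_1) = \varphi(w_2) + c\} \subset E\times E,
\]
where the equality is in $\C P^1.$ The curve $\Sigma$ is smooth. It is the preimage of an ample curve under a finite map to $\C P^1\times\C P^1,$ so it is ample and hence connected. It meets the real torus $P = \{q_1 = q_2 = 0\}$ in the graph $p_1 = g(p_2)$ of an orientation preserving analytic diffeomorphism of $\R/\Z.$ We have $g(0) = 0$ and $g \neq \id,$ so $g'$ is not constant. Near $P,$ the curve $\Sigma$ is the graph $w_1 = g(w_2)$ of the holomorphic extension of $g.$

Define
\[
A = \Sigma\times\{y_3 = 0\}, \qquad B = P\times\{x_3 = 0\}.
\]
Since $\Omega|_B = -dx_1\wedge dy_2\wedge dy_3,$ both are special Lagrangian when suitably oriented. They meet in one circle $\gamma.$ Take $e_1 = \dot\gamma,$ $e_2 = Ie_1$ and $e_3 = \partial_{x_3}.$ The Lagrangian plane $TB$ contains $e_1$ and $Je_3$ and is orthogonal to $e_2.$ So it contains $Je_2,$ and~\eqref{eq:frame} holds. Given a neighborhood $W$ of $A\cup B,$ choose $\rho$ and $\eta$ as in Section~\ref{ssec:twist}.

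\begin{lm}\label{lm:N}
There is an $\eta$-close special Lagrangian $N \subset X_0$ with $F_A(N) \neq F_B(N).$ It is a connected sum of $A$ and a translate of $B$ along at least two necks, all contained in $U_1.$
\end{lm}
\begin{proof}
By Sard's theorem, $g'$ attains a regular value $\kappa \neq 1.$ Let
\[
B_\delta = \{q_1 = \kappa\delta,\ q_2 = \delta,\ x_3 = 0\}.
\]
For small $\delta > 0,$ the points of $A\cap B_\delta$ correspond to the solutions $p \in \R/\Z$ of
\[
\delta^{-1}\im g(p + i\delta) = \kappa.
\]
The left side tends to $g'(p)$ in $C^1$ as $\delta \to 0.$ So there are solutions, all are simple, and the derivative alternates in sign from one to the next. Thus $A\cap B_\delta$ is transverse and non-empty, with equally many points of each sign.

Fix $\delta$ so small that these points lie in $U_{1/2}$ and the translation from $B$ to $B_\delta$ is much shorter than $\eta$ and $\rho.$ The form $\lambda$ vanishes on $A$ and $B.$ Its integral over the translate in $B_\delta$ of an $a_1$-circle in $B$ is therefore, up to sign, the area swept out by the translation. This area is
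\[
\delta\int_\gamma(\kappa\,dp_2 - dp_1) = \pm\delta(\kappa-1) \neq 0.
\]
Apply Theorem~\ref{tm:joyce} to $A$ and $B_\delta.$ For small $t$ the resulting $N^t$ is $\eta$-close. As $t \to 0,$ we have $F_A(N^t) \to 0$ and $F_B(N^t) \to \pm\delta(\kappa-1).$ Take $N = N^t$ with $t$ small.
\end{proof}

\subsection{Non-zero periods}
For the standard structure, $\int_A\im\Omega = 0,$ so the loop through $N$ has period zero. We now vary the complex structure.

\begin{lm}\label{lm:def}
Let $(J',\omega,\Omega')$ be an almost Calabi-Yau structure on $W,$ sufficiently $C^\infty$ close to the standard one, with
\begin{equation}\label{eq:phases}
\int_A\im\Omega' = -\int_B\im\Omega' \neq 0.
\end{equation}
Then, with respect to this structure, $W$ contains an exact loop of positive Lagrangians that is based at a special Lagrangian and has non-zero period.
\end{lm}
\begin{proof}
As at the end of the proof of Proposition~\ref{pr:twist}, the integral of $\im\Omega'$ over $N$ is the sum of its integrals over $A$ and $B,$ so it vanishes. Theorem~\ref{tm:mclean} gives a special Lagrangian $N'$ for $\Omega'$ that is $C^1$ close to $N.$ Being $\eta$-close for the standard structure and having $F_A \neq F_B$ are open conditions, so they hold for $N'.$ Apply Proposition~\ref{pr:twist} to $N'$ and $\beta = \im\Omega'.$ The period is non-zero. The standard phase along the loop is less than $\pi/4$ in absolute value, so the loop is positive for $\Omega'.$
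\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:pos}(b)]
For real $s$ and $\theta,$ the form
\[
\Omega_s = e^{i\theta}\,dz_1\wedge dz_2\wedge(dx_3 + (s+i)\,dy_3)
\]
defines a flat Calabi-Yau structure $X_s$ on $(X_0,\omega).$ We have
\[
\int_A\Omega_s = e^{i\theta}\operatorname{Vol}(A), \qquad \int_B\Omega_s = e^{i\theta}(1-is)\operatorname{Vol}(B).
\]
For small $s \neq 0,$ choose $\theta$ small so that the sum of these numbers is real. Their ratio is not real, so~\eqref{eq:phases} holds. Lemma~\ref{lm:def} proves the assertion about tori for $n = 3.$ For $n > 3,$ take the product of the loop with the real torus in $\C^{n-3}/\Z[i]^{n-3}.$ This changes neither the phases nor the period.

For the simply connected example, fix a small $a > 0.$ Let $G \simeq (\Z/2)^2$ be generated by
\begin{align*}
g_1(z) &= (z_1,\ a - z_2,\ i/4 - z_3),\\
g_2(z) &= (-ia - z_1,\ z_2,\ 3i/4 - z_3).
\end{align*}
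This group preserves $\omega$ and every $\Omega_s.$ We claim that its non-trivial elements move $A\cup B$ off itself. The images of $A$ lie in $y_3 = 1/4,$ $3/4$ and $1/2,$ so they miss $A.$ The images of $B$ lie in $(q_1,q_2) = (a,0),$ $(0,-a)$ and $(a,-a),$ so they miss $B.$ They also miss $A.$ Indeed, since $g' > 0,$ the functions $q_1$ and $q_2$ on $\Sigma$ have the same sign and the same zeros near $P.$ Finally, the elements of $G$ are involutions, so the images of $A$ miss $B.$ This proves the claim.

Choose $W$ so that its closure is disjoint from its images under the non-trivial elements of $G.$ Then make the choices above for this $W,$ ending with a sufficiently small $s \neq 0.$

The element $g_1g_2$ acts freely, and $g_1,g_2,$ fix disjoint unions of elliptic curves. So $X_s/G$ is projective and has disjoint curves of $A_1$ singularities. Blowing them up gives a projective manifold $\widehat X$ on which $\Omega_s$ extends to a holomorphic volume form. The closure of $W$ embeds in $\widehat X$ away from the exceptional divisor $D.$

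The lifts of $g_1$ to $\C^3$ that have fixed points generate the lattice translations in the second and third factors. Those of $g_2$ generate the translations in the first and third. Together they generate all lifts of elements of $G.$ By~\cite{Ar}, the quotient $X_s/G$ is simply connected, and hence so is $\widehat X.$

For small $\epsilon > 0,$ let $\omega_\epsilon$ be the Ricci-flat K\"ahler form on $\widehat X$ in the class $[\omega] - \epsilon[D].$ As $\epsilon \to 0,$ these forms converge smoothly on compact subsets of $\widehat X\setminus D$ to the Ricci-flat orbifold form on $X_s/G$ in the limiting class, which is $\omega$~\cite{RZ,To}. The difference $\omega_\epsilon - \omega$ is exact on $\widehat X\setminus D.$ So Moser's argument gives embeddings $j_\epsilon : W \to \widehat X,$ converging smoothly to the inclusion, with $j_\epsilon^*\omega_\epsilon = \omega.$ The forms $j_\epsilon^*\Omega_s$ converge to $\Omega_s$ and are cohomologous to it. Thus Lemma~\ref{lm:def} applies to them for small $\epsilon.$ Its conclusion is unaffected when we multiply $\Omega_s$ by the positive constant that makes $(\widehat X,\omega_\epsilon,\Omega_s)$ Calabi-Yau.
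\end{proof}

\subsection{Non-uniqueness}
\begin{proof}[Proof of Theorem~\ref{tm:many}]
Take $N \subset X_0$ from Lemma~\ref{lm:N} and its loop from Proposition~\ref{pr:twist}. Let $\widetilde X \to X_0$ be the $k$-fold cover on which $x_1 \in \R/k\Z.$ The circle $\gamma$ winds once in the $x_1$ direction. So the preimages $\widetilde A,\widetilde B,\widetilde N,$ of $A,B_\delta,N,$ are connected.

The preimage of the loop is an exact loop of positive Lagrangians based at $\widetilde N.$ Lift the parametrization used in the proof of Proposition~\ref{pr:twist}, and realize it by a Hamiltonian isotopy $\psi_t$ of $\widetilde X.$ Over $U_2,$ the map $\psi_1|_{\widetilde N}$ is translation by $\ell$ in $a_1,$ which generates the deck group.

Choose a neck of $N,$ and let $S_j \subset \widetilde N$ for $j \in \Z/k$ be the lifts of its central $2$-sphere. Label and orient them so that $\psi_1(S_j) = S_{j+1}.$ Consider a loop in $\widetilde N$ that passes from $\widetilde A$ to $\widetilde B$ through $S_j$ and returns through a lift of a second neck. It meets $S_j$ once and misses the other spheres. Hence the Poincar\'e duals $\sigma_j \in H^1(\widetilde N;\R)$ of the $S_j$ are linearly independent.

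For small $\epsilon > 0,$ Theorem~\ref{tm:mclean} gives special Lagrangians $N_j$ that are the graphs of small closed forms in the classes $\epsilon\sigma_j.$ They are distinct. The exact path $\psi_t(N_j)$ is $C^1$ close to $\psi_t(\widetilde N),$ so it consists of positive Lagrangians. Its endpoint is the graph of a $C^1$ small closed form on $\widetilde N.$

Let $\lambda_{\mathrm{can}}$ be the canonical form of the Weinstein neighborhood. The form $\psi_1^*\lambda_{\mathrm{can}} - \lambda_{\mathrm{can}}$ is closed and vanishes on $\widetilde N,$ so it is exact near $\widetilde N.$ It follows that the form with graph $\psi_1(N_j)$ has class $\epsilon(\psi_1^{-1})^*\sigma_j = \epsilon\sigma_{j+1}.$ Linear interpolation of forms now gives an exact path of positive Lagrangians from $\psi_1(N_j)$ to $N_{j+1}.$ Thus all the $N_j$ belong to one class $\OO^+.$
\end{proof}

\end{document}
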